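\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DefC}{\mathrm{Def}_{\C}(S^1)}
\newcommand{\Diff}{\mathrm{Diff}^{\mathrm{an}}_+(S^1)}
\newcommand{\Sc}{\mathrm{Sc}}
\DeclareMathOperator{\hull}{hull}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

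\title{Complex deformations of the circle:\\ The smooth cohomology ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complex deformations are analytic embeddings of the circle in the punctured plane, composed by analytic continuation when this is possible. Maibach and Peltola computed their smooth group cohomology in degree two. We determine it in all degrees, together with the cup product and the versions relative to diffeomorphisms and scalings. Besides the three known classes of degree two, the ring has exactly one more generator. It has degree five, is a Massey product, and vanishes on the diffeomorphism group. We give an explicit cocycle for it. The main step is a van Est theorem for this partial composition law, whose domain is not open.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Which characteristic classes appear when the diffeomorphism group of the circle is complexified?}

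\noindent
For the diffeomorphism group itself, the smooth cohomology is $\R[e,a]/(ea)$, where $e$ is the Euler class and $a$ is the Godbillon--Vey, or Bott--Thurston, class \cite{GF,Bott,Hae}. No complex Lie group complexifies this group \cite{Lem}. One substitute, going back to Neretin \cite{Ner}, is the set $\DefC$ of \emph{complex deformations}, with its partially defined composition. Maibach and Peltola defined its smooth group cohomology in every degree and computed the second cohomology, both absolute and relative to the analytic diffeomorphisms $\Diff$ and the scalings $\Sc$ \cite[Theorem~3.7]{MP}. That computation enters their work on the conformal anomaly \cite{MP2}. In this article we compute all the remaining degrees.

\subsection*{Main results}
\begin{enumerate}
\item \emph{The cohomology ring.} Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:ring}
H^*(\DefC;\R)\;\cong\;\frac{\R[e,a,b]\otimes\Lambda[w]}{(ea,\;eb,\;ew)},
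\end{equation}
where $e,a,b$ have degree $2$ and $w$ has degree $5$. The Betti numbers are thus $1,0,3,0,4,1,5,2,6,3,\dots$ Here $e$ is the Euler class, $a+ib$ is the complex Bott--Thurston class, and $w$ is the Massey product $\langle a,e,b\rangle$, represented by the cocycle \eqref{eq:W}. The cohomology relative to $\Diff$ is the ideal $(b,w)$. Working relative to $\Sc$ adds a single class, in degree two.

\item \emph{A van Est theorem.} Let $\g$ be the real Lie algebra of complex-valued analytic vector fields on $S^1$, and let $\T$ be the rotation group. Theorem~\ref{thm:vanest} gives an isomorphism of rings
\[
H^*(\DefC;\R)\cong H^*(\g,\T),
\]
induced by multiplicative quasi-isomorphisms of cochain algebras.
\end{enumerate}

In degree two we recover the dimensions found in \cite{MP}, by an independent argument. One point of the setup has to be amended. With the smooth structure that composable pairs inherit from $\DefC\times\DefC$, composition is not smooth, and smooth cochains do not form a complex (Remark~\ref{rem:structure}). We therefore call a family of composable tuples smooth when the analytic continuations used to compose them vary smoothly. All our results refer to this structure. Every cochain in the sense of \cite{MP} is a cochain in our sense.

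\subsection*{Van Est theory}
For connected finite-dimensional Lie groups, the comparison of smooth cohomology with relative Lie algebra cohomology is due to van Est \cite{vE}. Crainic extended the theory to Lie groupoids \cite{Cra}, and the case of circle diffeomorphisms is in Haefliger's lectures \cite{Hae}. Recently, Nariman proved a version for a class of regular Fr\'echet--Lie groups that includes the diffeomorphism groups of all closed manifolds \cite{Nar}. These results do not cover $\DefC$, which is not even a local Lie group \cite[Remark~2.4]{MP}. The argument of \cite{MP} splits central extensions and is specific to degree two. Central extensions of the closely related semigroup of annuli are constructed in \cite{HT}.

We use the classical double complex, and the new work is the exactness of its columns. For this, a curve $h$ has to be contracted to the unit circle while staying composable with given deformations. These may have singularities arbitrarily close to the region between $h$ and the circle. We construct contractions that leave this region by at most $\eps$, and pass to $\eps=0$ by a Mittag-Leffler argument. On the Lie algebra side, the input is Kawazumi's theorem on holomorphic vector fields \cite{Kaw}.

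\section{Composable tuples of complex deformations}

This section describes the sets on which cochains are defined. Write $\C^*=\C\setminus\{0\}$, and let $\cO(S^1)$ be the space of germs of holomorphic functions along $S^1$, with its inductive limit topology. Throughout, $G=\DefC$ is the open subset of $\cO(S^1)$ formed by the embeddings\footnote{The derivative is required not to vanish. This is implicit in \cite{MP}, where $G$ is open in $\cO(S^1)$.} $S^1\to\C^*$ of winding number $+1$. It contains the groups $\T\subset\Diff$ and $\Sc=\{z\mapsto\lambda z:\lambda>0\}$.

\subsection{Hulls}

By an \emph{annulus} we mean a relatively compact domain in $\C^*$ bounded by two disjoint Jordan curves, each separating $0$ from $\infty$. Let $S\subset\C^*$ be a finite union of continua, each separating $0$ from $\infty$. The components of $\hat\C\setminus S$ containing $0$ and $\infty$ are simply connected. We denote the complement of their union by $\hull(S)$. Its boundary lies in $S$. We use two elementary properties.
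\begin{itemize}
\item[(H1)] An annulus containing $S$ contains $\hull(S)$. The closures of these annuli form a neighborhood basis of $\hull(S)$, which is therefore a continuum.
\item[(H2)] If $f$ is univalent and zero-free near $\hull(S)$ and preserves winding numbers about $0$, then $f(\hull(S))=\hull(f(S))$.
\end{itemize}
For (H1), exhaust the two components by level curves of their Riemann maps. For (H2), note that $f$ maps small annuli around $\hull(S)$ to annuli. This gives one inclusion by (H1), and $f^{-1}$ gives the other.

The next lemma is a form of the classical three continua theorem \cite{Kur}.

\begin{lemma}\label{lem:helly}
If $c_1,\dots,c_m\subset\C^*$, $m\ge2$, are Jordan curves separating $0$ from $\infty$, then $\hull(\bigcup_jc_j)=\bigcup_{j<k}\hull(c_j\cup c_k)$.
\end{lemma}

\begin{proof}
Let $q\in\C^*$ lie in none of the hulls on the right. Then $q$ is on the same side of all the curves. After applying $z\mapsto1/z$ if necessary, it is outside them. Let $D_j\ni0$ be the closed disk bounded by $c_j$. By Eilenberg's criterion \cite{Kur}, a compact subset of $\C\setminus\{q\}$ fails to separate $q$ from $\infty$ exactly when $z-q$ has a continuous logarithm on it. Such a logarithm thus exists on each $D_j\cup D_k$. Hence the logarithms on the disks $D_j$ with a common value at $0$ agree on all overlaps. So $\bigcup_jD_j$ does not separate $q$ from $\infty$, and $q\notin\hull(\bigcup_jc_j)$. The other inclusion is clear.
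\end{proof}

\subsection{Composable tuples}

Put $U(h)=\hull(S^1\cup h(S^1))$. Following \cite{MP}, a pair $(g,h)\in G^2$ is \emph{composable} if $g$ has a univalent, zero-free extension to a neighborhood of $U(h)$. We then write $gh=g\circ h$. Let $M_n$ be the set of tuples $(g_1,\dots,g_n)$ in which all consecutive products exist. Explicitly, there are $g_{ij}\in G$ for $0\le i\le j\le n$, with $g_{ii}=\id$ and $g_{i-1,i}=g_i$, such that each pair $(g_{ij},g_{jk})$ is composable with product $g_{ik}$. The set $M_0$ is a point.

\begin{proposition}\label{prop:nerve}
A tuple lies in $M_n$ if and only if, in the recursion
\begin{equation}\label{eq:K}
K_n=S^1,\qquad K_{i-1}=\hull\big(S^1\cup g_i(K_i)\big),
\end{equation}
each $g_i$ has a univalent, zero-free extension near $K_i$. In that case $K_i=\hull\big(\bigcup_{j\ge i}g_{ij}(S^1)\big)$.
\end{proposition}

\begin{proof}
If the extensions exist, then $g_{ij}=g_{i+1}\circ\dots\circ g_j$ is univalent and zero-free near $K_j\supset U(g_{jk})$. So the tuple lies in $M_n$, and the formula for $K_i$ follows from (H2).

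Conversely, take a tuple in $M_n$ and fix $1\le i<n$. For $j\ge i$, let $c_j=g_{ij}(S^1)$ and $H_{jk}=\hull(c_j\cup c_k)$. By downward induction on $i$, it suffices to extend $g_i$ near $\hull(\bigcup_jc_j)$. Consider the germ $f_j=g_{i-1,j}\circ g_{ij}^{-1}$ along $c_j$, so that $f_i=g_i$. For $j<k$, both $g_{i-1,j}$ and $g_{ij}$ extend near $U(g_{jk})$. By (H2), $f_j$ therefore extends to a univalent, zero-free map $f_{jk}$ near $H_{jk}$, whose germ along $c_k$ is $f_k$. Put $f_{kj}=f_{jk}$.

We claim that $f_{jk}$ and $f_l$ have the same germ at every $z\in c_l\cap H_{jk}$. We may assume $l\ne j,k$. If $c_l$ meets $c_j\cup c_k$, follow $c_l$ from $z$ to the first meeting point, say on $c_j$. This arc stays in $H_{jk}$, and at its end $f_{jk}=f_j=f_{jl}=f_l$ as germs. The identity theorem along the arc gives the claim. Otherwise $c_l\subset H_{jk}$, so $H_{jl}\subset H_{jk}$. Then $f_{jk}=f_{jl}$ near the connected set $H_{jl}$, since they agree along $c_j$, and the claim follows again.

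Now let $z\in H_{jk}\cap H_{lm}$, and follow a ray from $z$ until it first meets one of the four curves. This segment lies in both hulls. By the claim, $f_{jk}$ and $f_{lm}$ have the same germ at its end, and hence at $z$. By Lemma~\ref{lem:helly}, the maps $f_{jk}$ glue to an extension of $g_i$ near $\hull(\bigcup_jc_j)$. The same argument glues their inverses. Thus the extension is injective on this compact set and locally biholomorphic, so it is univalent near the set.
\end{proof}

\subsection{Fr\"olicher structure and group cohomology}\label{sec:smooth}

Let $\bA=(A_1,\dots,A_n)$ be annuli containing $S^1$. Consider the Fr\'echet space $\cO_\bA=\prod_i\cO(A_i)\subset\cO(S^1)^n$ and the \emph{chart}
\[
V_\bA=\{x\in M_n\cap\cO_\bA:\ K_i(x)\subset A_i\text{ for }1\le i\le n\}.
\]
The charts cover $M_n$ by Proposition~\ref{prop:nerve}. Given $x\in V_\bA$, use (H1) to choose, for $i=1,\dots,n$ in turn, annuli $K_i\subset A_i'\Subset A_i$ such that
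\begin{equation}\label{eq:nested}
g_i\text{ is univalent and zero-free near }\overline{A_i'},\qquad g_i(\overline{A_i'})\subset A_{i-1}'\quad(i\ge2).
\end{equation}
These conditions are open and imply $K_i\subset A_i'$. Hence $V_\bA$ is open in $\cO_\bA$.

\begin{definition}\label{def:smooth}
We give $M_n$ the Fr\"olicher structure generated by the smooth curves in the charts. Thus a function on $M_n$ is \emph{smooth} if it is smooth on every $V_\bA$.
\end{definition}

On an open subset of a Fr\'echet space, smoothness along curves means that all iterated directional derivatives exist and are jointly continuous; see \cite{KM}. For $M_1=G$ we get the usual structure. Indeed, the inductive limit $\cO(S^1)$ is regular, so for each $k$ a smooth curve in it is locally a $C^k$ curve in some $\cO(A)$. For the same reason, smooth multilinear forms on $\cO(S^1)$ are the continuous ones.

The face maps $\partial_0,\dots,\partial_n\colon M_n\to M_{n-1}$ delete the first entry, multiply two neighbors, or delete the last entry. By \eqref{eq:nested}, they locally map charts smoothly into charts. So the spaces $C^n(G)$ of smooth functions $M_n\to\R$ form a differential graded algebra, with $\delta=\sum_i(-1)^i\partial_i^*$ and the usual cup product. Its cohomology is $H^*(G;\R)$. As in \cite{MP}, the relative groups $H^*(G;H_1,\dots,H_N;\R)$ are formed from the cochains that vanish on each $H_j^n$.

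\begin{remark}\label{rem:structure}
In \cite{MP}, $M_n$ carries the subset structure from $G^n$. This has more curves, so its smooth functions are smooth in our sense. However, it does not make composition smooth, and \cite[Proposition~2.5(2)]{MP} should be read with Definition~\ref{def:smooth}.

To see this, choose bump functions $\rho_m\colon\R\to[0,1]$, $m\ge2$, with disjoint supports in $(0,1)$, with $\rho_m(1/m)=1$, and with each derivative bounded polynomially in $m$. Put
\[
\phi_t(z)=z+\sum_m\frac{\rho_m(t)}{m}\Big(\frac z2\Big)^m,\qquad\psi(z)=2z.
\]
Then $t\mapsto\phi_t$ is smooth in $\cO(S^1)$. Each pair $(\phi_t,\psi)$ is composable, because $|\phi_t'-1|\le1/2$ on $|z|\le2$. But $(\phi_t\psi)'(1)=2+\sum_m\rho_m(t)$ is discontinuous at $t=0$. So the coboundary of $g\mapsto\Re g'(1)$ is not smooth for the subset structure.
\end{remark}

\section{A van Est theorem}

In this section we reduce $H^*(G;\R)$ to Lie algebra cohomology. We write elements of $\g$ as $v(\theta)\partial_\theta$, where $z=e^{i\theta}$, with bracket $[v_1,v_2]=v_1'v_2-v_1v_2'$. This is the bracket of the left-invariant vector fields $h\mapsto v\,\partial_\theta h$, which trivialize the tangent bundle of $G$. Let $C^*(\g)$ be the continuous real Chevalley--Eilenberg algebra. A cochain or form is \emph{basic} if it is invariant under right translation by $\T$ and is annihilated by contraction with $\partial_\theta$. The basic cochains form a subalgebra $C^*(\g,\T)$, with cohomology $H^*(\g,\T)$.

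\subsection{The double complex}

Write points of $M_{p+1}$ as $(\sigma;h)$, with $\sigma=(g_1,\dots,g_p)$. A \emph{vertical $q$-form} assigns to $(\sigma;h)$ a real alternating $q$-linear form in the variations of $h$, smoothly on each $V_\bA\times\cO(A_{p+1})^q$. Since $K_{p+1}=S^1$, the last annulus can always be shrunk. Let $d$ be the exterior derivative in $h$, and let $\cD^{p,q}$ be the space of vertical $q$-forms that are basic for the action $h\mapsto hr$ of $\T$.

The alternating sum of the pullbacks by all faces but the last is a differential $\delta\colon\cD^{p,q}\to\cD^{p+1,q}$ commuting with $d$. In the left-invariant trivialization it does not affect the vector arguments, and reads
\begin{align*}
(\delta\alpha)(g_1,\dots,g_{p+1};h)={}&\alpha(g_2,\dots,g_{p+1};h)+\sum_{i=1}^p(-1)^i\alpha(\dots,g_ig_{i+1},\dots;h)\\
&+(-1)^{p+1}\alpha(g_1,\dots,g_p;g_{p+1}h).
\end{align*}
The total complex $\cD$, with differential $\delta+(-1)^pd$ and the Alexander--Whitney product, is a differential graded algebra. Functions independent of $h$ lie in $\cD^{*,0}$, and left-invariant basic forms lie in $\cD^{0,*}$. This gives homomorphisms of differential graded algebras
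\begin{equation}\label{eq:zigzag}
C^*(G)\longrightarrow\cD\longleftarrow C^*(\g,\T).
\end{equation}

\begin{lemma}\label{lem:rows}
The sequence $0\to C^q(\g,\T)\to\cD^{0,q}\to\cD^{1,q}\to\cdots$ is exact.
\end{lemma}

\begin{proof}
For $\alpha\in\cD^{p,q}$ with $p\ge1$, define, in the left-invariant trivialization,
\[
(s\alpha)(g_1,\dots,g_{p-1};h)=(-1)^p\int_\T\alpha(g_1,\dots,g_{p-1},hr;r^{-1})\,dr,
\]
where $dr$ is the Haar probability measure. The tuple on the right is composable, and $s\alpha$ is basic by invariance of $dr$. Direct substitution gives $s\delta+\delta s=\id$ for $p\ge1$. For $p=0$ it gives $(s\delta\alpha)(h)=\alpha(h)-\int_\T\alpha(r^{-1})\,dr$. So $\delta\alpha=0$ forces $\alpha$ to be left-invariant.
\end{proof}

\subsection{Contracting a curve near its hull}

Let $\cO_0(S^1)\subset\cO(S^1)$ and $\cO_0(A)\subset\cO(A)$ consist of the functions whose mean over $S^1$ is real. Every $h\in G$ is uniquely of the form $(ze^{u})\circ r$ with $u\in\cO_0(S^1)$ and $r\in\T$. This identifies $G$ smoothly with $G_0\times\T$, where $G_0$ is open in $\cO_0(S^1)$ and $u=0$ corresponds to $\id$.

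Let $c(u)$ be the image of $S^1$ under $ze^u$. For $\eps\ge0$, let $U_\eps(u)$ be the hull of the closed $\eps$-neighborhood of $S^1\cup c(u)$ in the metric $|dz/z|$. The boundary of a hull lies in the generating set, so $U_{\eps+\eps'}(u)$ contains the $\eps'$-neighborhood of $U_\eps(u)$. Hence
\begin{equation}\label{eq:triangle}
c(u')\subset U_\eps(u)\quad\Longrightarrow\quad U_{\eps'}(u')\subset U_{\eps+\eps'}(u).
\end{equation}
The hypothesis holds in particular when $|u-u'|\le\eps$ on $S^1$.

\begin{lemma}\label{lem:contract}
Let $C\subset G_0$ be compact and $\eps>0$. There are an open set $O\supset C\cup\{0\}$ in $G_0$ and a continuous map $\Phi\colon[0,1]\times O\to G_0$ with
\[
\Phi_0(u)=0,\qquad\Phi_1(u)=u,\qquad\Phi_t(0)=0,\qquad c(\Phi_t(u))\subset U_\eps(u).
\]
For every annulus $A\supset S^1$, it maps $[0,1]\times(O\cap\cO_0(A))$ smoothly to $\cO_0(A)$.
\end{lemma}

\begin{proof}
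For an annulus $A$, or for $A=\C^*$, let $\mathcal E(A)$ be the space of $u\in C^\infty(S^1,\C)$ with real mean such that $ze^u$ embeds $S^1$ in $A$. It is the space of smooth embeddings of winding number $+1$ modulo $\T$, and it is contractible. Indeed, a diffeomorphism reduces this to $A=\C^*$. There an embedding factors as $f\circ\varphi$, where $f$ is the Riemann map with $f(0)=0$ and $f'(0)>0$, and $\varphi$ is a circle diffeomorphism. Both factors depend continuously on the embedding. The maps $f(tz)/t$ deform the first factor into $\Sc$. Modulo $\T$, the second factor ranges over a convex set.

We may assume $0\in C$. Being an embedding is a $C^1$-open condition, and Fourier truncations converge in $C^1$ uniformly on $C$. So there is a truncation $P$ such that for $u\in C$,
\begin{equation}\label{eq:P}
\text{the segment }[Pu,u]\text{ lies in }G_0,\qquad\sup_{S^1}|u-Pu|<\eps/2.
\end{equation}
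Choose a compact polyhedron $L\subset G_0$ that is a neighborhood of $P(C)$ in the finite-dimensional range of $P$. Let $O$ be the set of $u$ that satisfy \eqref{eq:P} and have $Pu$ in the interior of $L$.

Choose $\rho>0$ with $(2\dim L+3)\rho\le\eps/4$. Triangulate $L$, with $0$ as a vertex, by simplices of diameter less than $\rho$ in the supremum norm. For a $k$-simplex $\tau$ with barycenter $u_\tau$, choose by (H1) an annulus with
\[
U_{(2k+1)\rho}(u_\tau)\subset A_\tau\subset U_{(2k+2)\rho}(u_\tau).
\]
By \eqref{eq:triangle}, we have $A_{\tau'}\subset A_\tau$ for each face $\tau'$ of $\tau$, and $A_\tau\subset U_{\eps/4}(u)$ for $u\in\tau$. Moreover $\tau\cup\{0\}\subset\mathcal E(A_\tau)$. By contractibility and induction over the skeleta, there is a continuous map $F$ on $[0,1]\times L$ with
\[
F_0(u)=0,\qquad F_1(u)=u,\qquad F_t(0)=0,\qquad F([0,1]\times\tau)\subset\mathcal E(A_\tau).
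\]

Approximate $F$, uniformly in the norm of $C^1(S^1)$, by a smooth map $F'$ into a finite-dimensional space of Laurent polynomials with real mean. Replace $F'_t(u)$ by $F'_t(u)-F'_t(0)$, and then add $t(u-F'_1(u))-(1-t)F'_0(u)$. These corrections are small and restore the three identities. For a close enough approximation, $F'$ takes values in $G_0$ and $c(F'_t(u))\subset U_{\eps/2}(u)$.

Finally, take smooth $\lambda,\mu\colon[0,1]\to[0,1]$ with $\lambda(0)=0$, $\lambda=1$ on $[\frac12,1]$, $\mu=0$ on $[0,\frac12]$, and $\mu(1)=1$. By \eqref{eq:triangle} and \eqref{eq:P}, the map
\[
\Phi_t(u)=F'_{\lambda(t)}(Pu)+\mu(t)(u-Pu)
\]
has all the required properties.
\end{proof}

\subsection{A Poincar\'e lemma with parameters}\label{sec:poincare}

Fix $p\ge0$. The splitting $G=G_0\times\T$ identifies $\cD^{p,q}$ with the space of all vertical $q$-forms on
\[
Y=\{(\sigma;u):u\in G_0,\ (\sigma;ze^u)\in M_{p+1}\}.
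\]
In this subsection, $V_\bA\subset\cO_\bA$ denotes the charts of $Y$, whose last coordinate is $u\in\cO_0(A_{p+1})$.

Let $\eps\ge0$ and let $O\subset G_0$ be open. Run the recursion \eqref{eq:K} from $K_p^\eps=U_\eps(u)$ in place of $K_p=U_0(u)$, and put $K^\eps_{p+1}=S^1$. Let $V_\bA^{\eps,O}$ be the set of $(\sigma;u)\in V_\bA$ such that $u\in O$ and, for $1\le i\le p$, the map $g_i$ is univalent and zero-free near $K_i^\eps\subset A_i$. The argument using \eqref{eq:nested} shows that this set is open, and that $V_\bA^{\eps,G_0}$ increases to $V_\bA$ as $\eps\downarrow0$. A \emph{form of level $(\eps,O)$} is a family of smooth vertical forms on the sets $V_\bA^{\eps,O}$ that agree on overlaps.

A \emph{test triple} $(\bA,Q,B)$ consists of a chart and compact sets $Q\subset V_\bA$ and $B\subset\cO_\bA$. For a vertical $m$-form $\gamma$ defined near $Q$, put
\[
\|\gamma\|_{Q,B,k}=\sup\big|D^j\gamma(x)(b_1,\dots,b_j)(u_1,\dots,u_m)\big|.
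\]
The supremum is over $j\le k$, $x\in Q$, $b_i\in B$, and vertical $u_i\in B$. The following Runge-type statement is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:runge}
Let $\gamma$ be a form of level $(\eps,O)$, and let $k\ge0$. Let $(\bA_l,Q_l,B_l)$ be finitely many test triples with $Q_l\subset V_{\bA_l}^{\eps,O}$. Then there are vertical forms $\gamma'$ on all of $Y$ with $\max_l\|\gamma-\gamma'\|_{Q_l,B_l,k}$ arbitrarily small.
\end{lemma}

\begin{proposition}\label{prop:columns}
The sequence $0\to C^p(G)\to\cD^{p,0}\to\cD^{p,1}\to\cdots$ is exact.
\end{proposition}

\begin{proof}
Let $\Phi$ be as in Lemma~\ref{lem:contract}. By \eqref{eq:triangle}, the formula $(\sigma;u)\mapsto(\sigma;\Phi_t(u))$ defines smooth homotopies
\begin{equation}\label{eq:loss}
[0,1]\times V_\bA^{\eps+\eps',O}\longrightarrow V_\bA^{\eps',G_0},\qquad\eps'\ge0.
\end{equation}
In particular, every $(\sigma;u)\in Y$ is joined to $(\sigma;0)$ by a vertical path. So $df=0$ implies $f(\sigma;u)=f(\sigma;0)$, which proves exactness at $\cD^{p,0}$. Now let $\alpha\in\cD^{p,q}$ be closed, with $q\ge1$.

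\emph{Step 1: countably many test triples suffice.} Let $\bA\Subset\bA'$ range over tuples of annuli bounded by polygons with rational vertices. Let $B$ be the set of elements of $\cO_{\bA'}$ whose components are bounded by $1$. It is compact in $\cO_\bA$ by Montel's theorem. Let $Q=mB\cap N$, where $m$ is a positive integer and $N$ belongs to a countable family of closed subsets of $\cO_\bA$ that lie in $V_\bA$ and whose interiors cover it. Enumerate these triples as $(\bA_l,Q_l,B_l)$, $l\ge1$. By (H1), they have the following property.
\begin{itemize}
\item[$(*)$] Take a smooth curve in a chart, and finitely many smooth curves of vertical vectors. Locally in time, there is an $l$ such that the curve stays in $Q_l$, while the vectors and each time derivative of these curves stay in multiples of $B_l$.
\end{itemize}

\emph{Step 2: primitives at each level.} Choose decreasing $\eps_k>0$ with $Q_l\subset V_{\bA_l}^{2\eps_k,G_0}$ for $l\le k$. Inductively, apply Lemma~\ref{lem:contract} to $\eps_k$ and a compact set $C_k$, obtaining $O_k$ and $\Phi^k$. Here $C_k$ is chosen to contain the last coordinates of $Q_1,\dots,Q_k$ and, for $k\ge2$, the set $\Phi^{k-1}([0,1]\times C_{k-1})$.

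Let $I_k=\int_0^1\iota_{\partial_t}(\Phi^k)^*\,dt$ be the homotopy operator, so that
\begin{equation}\label{eq:homotopy}
dI_k+I_kd=\id-(\Phi_0^k)^*.
\end{equation}
By \eqref{eq:loss}, $\beta_k=I_k\alpha$ is a form of level $(\eps_k,O_k)$, and $d\beta_k=\alpha$.

The set $O_k'=\{u\in O_k:\Phi^k_t(u)\in O_{k+1}\text{ for all }t\}$ is open and contains $C_k$. Again by \eqref{eq:loss}, $\gamma_k=I_k\beta_{k+1}$ is a form of level $(2\eps_k,O_k')$, understood to be zero if $q=1$. We have $(\Phi_0^k)^*\beta_{k+1}=0$. For $q\ge2$ this holds because $\Phi_0^k$ is constant, and for $q=1$ because $\Phi_t^{k+1}(0)=0$. Applying \eqref{eq:homotopy} to $\beta_{k+1}$ gives, at level $(2\eps_k,O'_k)$,
\[
\beta_{k+1}-\beta_k=d\gamma_k.
\]

\emph{Step 3: passage to the limit.} By Lemma~\ref{lem:runge}, there are forms $\gamma_k'$ on $Y$ with $\|\gamma_k-\gamma_k'\|_{Q_l,B_l,k}\le2^{-k}$ for $l\le k$. Put $\tilde\beta_k=\beta_k-\sum_{j<k}d\gamma_j'$. Then
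\[
d\tilde\beta_k=\alpha,\qquad\tilde\beta_{k+1}-\tilde\beta_k=d(\gamma_k-\gamma_k').
\]
Evaluate these forms along curves as in $(*)$. Locally in time, $\tilde\beta_k$ is defined for all $k\ge l$. For fixed $m$ and large $k$, the $C^m$ norm of $\tilde\beta_{k+1}-\tilde\beta_k$ along the curves is $O(2^{-k})$. Hence $\tilde\beta_k$ converges pointwise to a smooth vertical form $\beta$ on $Y$, and directional derivatives commute with the limit. Thus $d\beta=\alpha$.
\end{proof}

\begin{theorem}\label{thm:vanest}
Both maps in \eqref{eq:zigzag} are quasi-isomorphisms. In particular, $H^*(G;\R)\cong H^*(\g,\T)$ as rings. The same holds for $\Diff$ and its Lie algebra $\g_\R$ of real analytic vector fields, compatibly with restriction.
\end{theorem}

\begin{proof}
The first-quadrant double complex $\cD$ has exact augmented rows by Lemma~\ref{lem:rows}, and exact augmented columns by Proposition~\ref{prop:columns}. This proves the first claim. Restriction maps \eqref{eq:zigzag} to the analogous diagram for $\Diff$, whose rows are exact by the same proof. Diffeomorphisms correspond to the convex set of $u\in G_0$ that are imaginary on $S^1$ and satisfy $1+\partial_\theta\Im u>0$. So the homotopy $u\mapsto tu$ makes the columns exact.
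\end{proof}

\section{Cohomology of complex deformations}

We now compute the right-hand side of \eqref{eq:zigzag} and find group cocycles for its generators. The outcome is Theorem~\ref{thm:main}.

\subsection{Lie algebra cohomology}

Consider the rotation-invariant cochains
\begin{gather*}
\kappa(v)=\frac1{2\pi}\Re\int_0^{2\pi}v\,d\theta,\qquad
\omega(v_1,v_2)=\int_0^{2\pi}(v_1'v_2''-v_1''v_2')\,d\theta,\\
\eta(v_1,v_2,v_3)=\int_0^{2\pi}\det\big(v_j^{(k-1)}\big)_{j,k=1}^3\,d\theta.
\end{gather*}
The complex-valued cochains $\omega$ and $\eta$ are the cocycles of Gel'fand and Fuks \cite{GF}. Writing $\iota$ for contraction with $\partial_\theta$, we have
\begin{equation}\label{eq:iota}
\iota\kappa=1,\qquad\iota\omega=0,\qquad\iota\eta=\omega.
\end{equation}

We use the following theorem of Kawazumi \cite{Kaw}; see also \cite[Theorem~6]{Wag}.
\begin{quote}
\emph{For an annulus $A$, the continuous complex cohomology algebra of the Lie algebra of holomorphic vector fields on $A$ is $H^*(\mathrm{Map}(A,S^3);\C)$. That is, it is free graded-commutative on one generator of degree $2$ and one of degree $3$.}
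\end{quote}

\begin{proposition}\label{prop:lie}
As graded algebras,
\[
H^*(\g)=\R[\Re\omega,\Im\omega]\otimes\Lambda[\Re\eta,\Im\eta],\qquad H^*(\g_\R)=\R[\omega]\otimes\Lambda[\eta].
\]
\end{proposition}

\begin{proof}
Let $\g_r$ be the complex Lie algebra of holomorphic vector fields on $A_r=\{1/r<|z|<r\}$. On the pairs $(e^{in\theta},e^{-in\theta})$, a coboundary is linear in $n$, whereas $\omega$ equals $-4\pi in^3$. Also, $\eta$ is a nonzero top-degree form on the copy of $\mathfrak{sl}_2$ spanned by $1$ and $e^{\pm i\theta}$. So neither cocycle is exact. By Kawazumi's theorem, the cohomology of $\g_r$ is $\mathcal H=\C[\omega]\otimes\Lambda[\eta]$.

To pass to germs, we use homology and two standard facts; compare \cite[p.~673]{Kaw}. First, in a complex of Fr\'echet or of (DFS) spaces with finite-dimensional homology, the differentials have closed range and are open onto it, by the open mapping theorem. By Hahn--Banach, the dual complex then has the dual homology. Second, the K\"unneth formula holds for completed tensor products of complexes of nuclear Fr\'echet spaces with closed ranges.

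The chain space $C_n(\g_r)$ consists of the antisymmetric functions in $\cO(A_r^n)$. It is nuclear Fr\'echet, and is the dual of the (DFS) space of continuous cochains. So the homology of $\g_r$ is the graded dual $\mathcal H^\vee$. By the K\"unneth formula, pairing with the monomials in the two copies of $\omega$ and $\eta$ is a quasi-isomorphism
\[
C_*(\g_r\oplus\g_r)=C_*(\g_r)\mathbin{\hat\otimes}C_*(\g_r)\longrightarrow(\mathcal H\otimes\mathcal H)^\vee.
\]
These maps commute with restriction as $r\downarrow1$, and direct limits are exact. So the same holds for the limit complex. This complex consists of (DFS) spaces of germs along tori, and its dual is the continuous complex-linear cochain complex of $\g\oplus\g$. Hence the complex Lie algebra $\g\oplus\g$ has cohomology $\mathcal H\otimes\mathcal H$. In the same way, the complex Lie algebra $\g$ has cohomology $\mathcal H$.

Finally, $\g_\R\otimes_\R\C=\g$, and $v\mapsto(v,\bar v)$ identifies $\g\otimes_\R\C$ with $\g\oplus\g$. Under this identification, the cocycles of the second summand become $\bar\omega$ and $\bar\eta$.
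\end{proof}

For the basic cochains, we use a doubled form of Haefliger's model for real vector fields \cite{Hae}. Let
\[
\cA=\R[e,a,b]\otimes\Lambda[x,y],\qquad dx=ea,\quad dy=eb,
\]
where $e,a,b$ are closed of degree $2$, and $x,y$ have degree $3$.

\begin{proposition}\label{prop:model}
The assignments
\[
e\mapsto d\kappa,\qquad a+ib\mapsto\omega,\qquad x+iy\mapsto\kappa\wedge\omega-\eta
\]
define quasi-isomorphisms $\cA\to C^*(\g,\T)$ and $\cA/(b,y)\to C^*(\g_\R,\T)$. The cohomology of $\cA$ is the ring in \eqref{eq:ring}, with $w=bx-ay$. The cohomology of $\cA/(b,y)$ is $\R[e,a]/(ea)$.
\end{proposition}

\begin{proof}
The images are basic by \eqref{eq:iota}, and the map respects the differentials. The rotation-invariant cochains are $C^*(\g,\T)\oplus\kappa\wedge C^*(\g,\T)$. By averaging and Cartan's formula, they compute $H^*(\g)$.

Extend our map to $\cA\otimes\Lambda[\kappa]$, where $d\kappa=e$. This algebra is the tensor product of $\R[e]\otimes\Lambda[\kappa]$, whose cohomology is $\R$, with the free algebra on the cocycles $a$, $b$, $\kappa a-x$, $\kappa b-y$. These four cocycles map to the generators in Proposition~\ref{prop:lie}. So the extended map is a quasi-isomorphism to the invariant cochains.

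Let $N$ be the mapping cone of $\cA\to C^*(\g,\T)$. The cone of the extended map is $N\oplus\kappa N$, and it is acyclic. The long exact sequence of its subcomplex $N$ gives $H^n(N)\cong H^{n+2}(N)$ for all integers $n$. Since $N$ is bounded below, it is acyclic. The proof for $\g_\R$ is the same.

It remains to compute $H^*(\cA)$. Put $R=\R[e,a,b]$ and split $\cA$ by the number of factors $x,y$. With no such factor, we obtain $R/(ea,eb)$. With one factor, $f_1x+f_2y$ is closed exactly when $f_1a+f_2b=0$, that is, when it lies in $Rw$. Since $d(xy)=-ew$, this part contributes $(R/eR)w$, and $Rxy$ contains no nonzero cocycle. As $w^2=0$, we obtain \eqref{eq:ring}. The statement about $\cA/(b,y)$ holds because $ea$ is not a zero divisor.
\end{proof}

\subsection{Cocycles on complex deformations}

For $g\in G$, choose a lift $\tilde g$ with $g(e^{i\theta})=e^{i\tilde g(\theta)}$. If $g$ is univalent and zero-free on an annulus containing $S^1$, then $\tilde g$ is univalent on the simply connected strip covering it. The divided difference $(\tilde g(\theta)-\tilde g(\theta'))/(\theta-\theta')$ has a unique holomorphic logarithm that vanishes where $\theta=\theta'+2\pi$. Its restriction to the diagonal defines $\log\tilde g'$. This branch is periodic, is independent of the lift, and obeys the chain rule. Define
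\[
T(\tilde g)=\frac1{2\pi}\Re\int_0^{2\pi}(\tilde g(\theta)-\theta)\,d\theta,\qquad
\tau(g_1,g_2)=\big((\log\tilde g_1')\circ\tilde g_2\big)\,d\log\tilde g_2'.
\]
The periodic holomorphic $1$-forms $\tau$ satisfy
\begin{equation}\label{eq:tau}
\tau(g_2,g_3)-\tau(g_1g_2,g_3)+\tau(g_1,g_2g_3)=\tilde g_3^*\,\tau(g_1,g_2).
\end{equation}
We obtain two $2$-cocycles,
\[
\mathsf E(g_1,g_2)=T(\tilde g_1)+T(\tilde g_2)-T(\tilde g_1\circ\tilde g_2),\qquad
\mathsf B(g_1,g_2)=\int_0^{2\pi}\tau(g_1,g_2).
\]
Indeed, $\mathsf E$ is independent of the lifts and equals $\delta T$ on them, while $\delta\mathsf B=0$ by \eqref{eq:tau} and Cauchy's theorem. The first is a variant of the mean rotation cocycle of \cite{MP}. The second is the Bott--Thurston cocycle \cite{Bott} in the angular coordinate.

\begin{lemma}\label{lem:two}
Under Theorem~\ref{thm:vanest} and Proposition~\ref{prop:model}, $[\mathsf E]=e$ and $[\mathsf B]=a+ib$.
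\end{lemma}

\begin{proof}
Let $\Omega$ be $\mathsf E$ or $\mathsf B$. It vanishes when either argument is a rotation $r$. The cocycle identity then gives $\Omega(g,hr)=\Omega(g,h)$ and $\Omega(gr,h)=\Omega(g,rh)$. Let $k_t^v$ be the deformation with lift $\theta+tv(\theta)$, and put
\[
f(g;h)=\Omega(g,h),\qquad\mu(h)(v)=\partial_t|_{0}\,\Omega(h,k_t^v).
\]
These are basic, so they lie in the complexifications of $\cD^{1,0}$ and $\cD^{0,1}$. The cocycle identity says that $\delta f=\Omega$. Its derivative in the last argument says that $\delta\mu=-df$. So the total differential of $f-\mu$ is $\Omega-d\mu$.

The form $d\mu$ is left-invariant by Lemma~\ref{lem:rows}. Since $\mu(\id)=0$, it is given by
\[
d\mu(v_1,v_2)=\partial_s\partial_t|_0\big(\Omega(k_s^{v_1},k_t^{v_2})-\Omega(k_t^{v_2},k_s^{v_1})\big).
\]
The first mixed derivative equals $-\kappa(v_1'v_2)$ for $\mathsf E$, and $\int_0^{2\pi}v_1'v_2''\,d\theta$ for $\mathsf B$. Thus $d\mu$ equals $d\kappa$ and $\omega$, respectively.
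\end{proof}

Next, we define two $3$-cochains:
\begin{align*}
\mathsf X(g_1,g_2,g_3)&=\mathsf B(g_1,g_2)\,T(\tilde g_3)-\int_0^{2\pi}\Big(\int_\theta^{\tilde g_3(\theta)}\tau(g_1,g_2)\Big)d\theta,\\
\mathsf Z(g_1,g_2,g_3)&=\mathsf B(g_1g_2,g_3)\,\mathsf E(g_1,g_2)-\mathsf B(g_1,g_2g_3)\,\mathsf E(g_2,g_3).
\end{align*}
The inner integral is taken in the strip covering a small annulus around $U(g_3)$. It is a complex version of Thurston's formula for the Godbillon--Vey cocycle, and $\mathsf Z$ is Steenrod's cup-one product \cite{Ste}. Adding $2\pi$ to $\tilde g_3$ adds $2\pi\mathsf B(g_1,g_2)$ to both terms of $\mathsf X$, so $\mathsf X$ does not depend on the lift. All these cochains are smooth by \eqref{eq:nested}.

\begin{lemma}\label{lem:three}
We have $\delta\mathsf X=\mathsf B\cup\mathsf E$ and $\delta(\mathsf X+\mathsf Z)=\mathsf E\cup\mathsf B$.
\end{lemma}

\begin{proof}
Work with lifts. For fixed $\theta$, by \eqref{eq:tau}, the coboundary of the inner integral at $(\tilde g_1,\dots,\tilde g_4)$ is
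\[
\Big(\int_{\tilde g_3(\theta)}^{\tilde g_3\tilde g_4(\theta)}-\int_\theta^{\tilde g_3\tilde g_4(\theta)}+\int_\theta^{\tilde g_3(\theta)}\Big)\tau(g_1,g_2).
\]
By Proposition~\ref{prop:nerve}, all three paths lie in one strip, covering an annulus around $K_2$, on which $\tau(g_1,g_2)$ is holomorphic. So the sum vanishes, and $\delta\mathsf X=\mathsf B\cup\delta T=\mathsf B\cup\mathsf E$. Expanding $\delta\mathsf Z$ and using $\delta\mathsf B=\delta\mathsf E=0$ gives Steenrod's identity $\delta\mathsf Z=\mathsf E\cup\mathsf B-\mathsf B\cup\mathsf E$.
\end{proof}

Since $\mathsf E$ is real, Lemma~\ref{lem:three} shows that the following $5$-cochain is a cocycle:
\begin{equation}\label{eq:W}
\mathsf W=\Re\mathsf X\cup\Im\mathsf B-\Re\mathsf B\cup\Im(\mathsf X+\mathsf Z).
\end{equation}

\subsection{Computation of the cohomology}

\begin{theorem}\label{thm:main}
Let $e=[\mathsf E]$, $a=[\Re\mathsf B]$, $b=[\Im\mathsf B]$ and $w=[\mathsf W]$.
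\begin{enumerate}
\item The smooth cohomology ring of complex deformations is
\[
H^*(\DefC;\R)=\big(\R[e,a,b]\otimes\Lambda[w]\big)\big/(ea,eb,ew).
\]
The class $w$ is the Massey product $\langle a,e,b\rangle$, which has no indeterminacy.
\item Restriction maps this ring onto $H^*(\Diff;\R)=\R[e,a]/(ea)$, and
\[
H^*(\DefC;\Diff;\R)=b\,\R[a,b]\oplus w\,\R[a,b].
\]
\item For $n\ge1$, the natural maps
\begin{align*}
H^n(\DefC;\Sc;\R)&\longrightarrow H^n(\DefC;\R),\\
H^n(\DefC;\Diff,\Sc;\R)&\longrightarrow H^n(\DefC;\Diff;\R)
\end{align*}
are isomorphisms unless $n=2$. For $n=2$ they are onto, with one-dimensional kernel spanned by the coboundary of $g\mapsto\log|g(1)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Theorem~\ref{thm:vanest} and Proposition~\ref{prop:model}, the algebra $C^*(G)$ is connected to $\cA$ by multiplicative quasi-isomorphisms. This gives the ring, and Lemma~\ref{lem:two} identifies the generators of degree two. Since $H^3=0$, the product $\langle a,e,b\rangle$ is a single class, and these quasi-isomorphisms preserve it. In $\cA$ it is represented by $xb-ay$. In $C^*(G)$ it is represented by $\mathsf W$, by Lemma~\ref{lem:three}.

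2. By the same results, restriction is induced by $\cA\to\cA/(b,y)$. So it is onto in cohomology, with kernel $(b,w)$. It is also onto on cochains. Indeed, put $s_g(\theta)=\int_0^\theta|g'(e^{it})|\,dt$. Then
\[
g\longmapsto\Big(e^{i\theta}\mapsto\frac{g(1)}{|g(1)|}\,e^{2\pi i\,s_g(\theta)/s_g(2\pi)}\Big)
\]
is a smooth retraction of $G$ onto $\Diff$, and applying it to every argument extends cochains. The long exact sequence now identifies the relative cohomology with the kernel.

3. The map $g\mapsto|g(1)|$ retracts $G$ smoothly onto $\Sc$ and sends $\Diff$ to the identity. So every cochain on $\Sc$ extends to $G$. If it vanishes at $(\id,\dots,\id)$, this extension vanishes on $\Diff$. By the classical van Est theorem, the smooth cohomology of $\Sc\cong\R$ in positive degrees is spanned by $\log\lambda$, in degree one. The same holds for the cochains vanishing at $(\id,\dots,\id)$, which have no cohomology in degree zero. Both claims follow from the long exact sequences, because $H^1(G;\R)=H^1(G;\Diff;\R)=0$.
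\end{proof}

In degree two, the absolute group and the groups relative to $\Diff$, to $\Sc$, and to both have dimensions $3$, $1$, $4$ and $2$, as in \cite[Theorem~3.7]{MP}. The Lie algebra part of that theorem also extends to all degrees. Here relative cochains are again those that vanish on the given subalgebras, and $\R i\partial_\theta$ is the Lie algebra of $\Sc$.

\begin{corollary}
The cohomology of $\g$ relative to $\g_\R$ is the ideal $(\Im\omega,\Im\eta)$ of $H^*(\g)$. In positive degrees, working in addition relative to $\R i\partial_\theta$ adds a single class, of degree two, to this ideal and to $H^*(\g)$. The van Est map $H^n(G;\R)\cong H^n(\g,\T)\to H^n(\g)$ has kernel spanned by the positive powers of $e$. It is onto exactly for $n\in\{0,1,2,4\}$.
\end{corollary}

\begin{proof}
For the first two claims, repeat the proofs of parts 2 and 3, using Proposition~\ref{prop:lie} and the projections $v\mapsto\Re v$ and $v\mapsto i\Im v(0)$. The van Est map sends $e$ to $0$, $a+ib$ to $\omega$, and $w$ to $\Im(\bar\omega\wedge\eta)$. The remaining claims follow by comparing Theorem~\ref{thm:main} with Proposition~\ref{prop:lie}.
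\end{proof}

\begin{remark}
The cochain algebra of $\Diff$ is formal, since $\cA/(b,y)$ maps quasi-isomorphically onto its cohomology. That of $\DefC$ is not, since $\langle a,e,b\rangle\ne0$. Also, $\cA$ is the standard model \cite{VB} for the rotation-equivariant cohomology of the free loop space of $S^3\times S^3$. So Theorem~\ref{thm:main} is a counterpart of the Bott--Haefliger formula \cite{Bott,Hae,Nar}, which for circle diffeomorphisms involves the free loop space of $S^3$.
\end{remark}

\appendix
\section{Approximation by global forms}\label{app}

This appendix uses the notation of Section~\ref{sec:poincare}. We combine finite-rank approximation with a partition of unity, as in Nachbin-type density theorems. Call a function or vertical form \emph{cylindrical} if it is pulled back from a smooth one on a finite-dimensional vector space, by taking finitely many Fourier coefficients of $g_1,\dots,g_p,u$ on $S^1$. Cylindrical forms are defined and smooth on all of $Y$.

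\begin{proof}[Proof of Lemma~\ref{lem:runge}]
\emph{One test triple.} Let $(\bA,Q,B)$ be given. After uniformization, Laurent expansion shows that the identity of $\cO(A_i)$ is a limit of continuous finite-rank operators, uniformly on compact sets. The Fourier coefficients separate the points of this reflexive space, so by Hahn--Banach their span is strongly dense in its dual. We may therefore take the finite-rank operators to depend on finitely many Fourier coefficients. In the last factor, we compose them with the projection onto $\cO_0(A_{p+1})$.

This gives operators $T_m$ on $\cO_\bA$ that act factor by factor and converge to the identity uniformly on $Q\cup B$. For large $m$, the form $T_m^*\gamma$ is defined near $Q$. Joint continuity of the derivatives of $\gamma$ gives $\|T_m^*\gamma-\gamma\|_{Q,B,k}\to0$. The form $T_m^*\gamma$ comes from an open subset of a finite-dimensional space of Fourier coefficients. A cutoff equal to $1$ near the image of $Q$ makes it cylindrical.

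\emph{Several test triples.} Give $Q=\bigcup_lQ_l$ the topology of convergence of Fourier coefficients. It is Hausdorff, so it induces the original topology on each compact set $Q_l$, and $Q$ is compact. Fix $x\in Q$ and let $\Lambda=\{l:x\in Q_l\}$. By (H1), there are annuli with
\[
K_i^\eps(x)\subset A_i\subset\bigcap_{l\in\Lambda}A_{l,i}.
\]
Then $x\in V_\bA^{\eps,O}$, and the restriction $\cO_{\bA_l}\to\cO_\bA$ is continuous for $l\in\Lambda$. The sets $Q_l\setminus V_\bA^{\eps,O}$ for $l\in\Lambda$, and $Q_l$ for $l\notin\Lambda$, are compact and do not contain $x$. So there is a cylindrical function $\chi_x\ge0$ with $\chi_x(x)>0$ whose support misses all of them. Consequently,
\begin{equation}\label{eq:local}
\Big(\bA,\ Q\cap\operatorname{supp}\chi_x,\ \bigcup_{l\in\Lambda}B_l\Big)
\end{equation}
is a test triple to which the first part applies.

By compactness, finitely many $\chi_x$ have a positive sum on $Q$. Multiplying them by a smooth function of that sum, we may assume $\sum_x\chi_x=1$ near $Q$. Let $\gamma_x'$ be cylindrical and close to $\gamma$ for the triple \eqref{eq:local}, and put $\gamma'=\sum_x\chi_x\gamma_x'$. Near $Q_l$, we have
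\[
\gamma-\gamma'=\sum_x\chi_x(\gamma-\gamma_x').
\]
On $Q_l\cap\operatorname{supp}\chi_x$, derivatives in the directions $B_l$ may be computed in the chart of \eqref{eq:local}. The derivatives of the fixed functions $\chi_x$ in these directions are bounded on $Q_l$. By the Leibniz rule, all the seminorms $\|\gamma-\gamma'\|_{Q_l,B_l,k}$ can be made arbitrarily small.
\end{proof}

\end{document}
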